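# The boundaries of the components of the PSL(2,ℝ) representation space of a surface group

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Wolff proved that, in genus at least 4, the Thurston sphere is a nowhere dense subset of the boundary of every other component of the space of representations of a surface group in $PSL(2,\mathbb R)$. We prove this in every genus, and show that the sphere is nowhere dense even in the intersection of these boundaries. There is no other inclusion: a generic point of any of these boundaries lies in no other. We determine which families of boundaries can meet at a faithful tree, and prove that no non-empty open subset of a non-Teichmüller boundary is a manifold. The main tool is a rigidity theorem for non-discrete representations over valued fields.

## 1. Introduction

Let $\Sigma_g$ be a closed oriented surface of genus $g\ge2$, and let $\Gamma=\pi_1\Sigma_g$. With the notation of [W], $m_g^u(n)$ is the biggest Hausdorff quotient of $\mathrm{Hom}(\Gamma,\mathrm{Isom}^+(\mathbb H^n))/\mathrm{Isom}(\mathbb H^n)$, and $m_g^u=m_g^u(2)$. By a theorem of W. Goldman [G2], the components of $m_g^u$ are the sets $m^u_{g,k}$, $0\le k\le 2g-2$, on which the Euler class has absolute value $k$. The last one is the Teichmüller space.

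J. Morgan and P. Shalen [MS], M. Bestvina [Be] and F. Paulin [P1] compactified such spaces by actions of $\Gamma$ on $\mathbb R$-trees. We write $\partial_k$ for the boundary of $m^u_{g,k}$ in the compactification $\overline{m_g^u}$. Thus $\partial_{2g-2}$ is the Thurston sphere, of dimension $6g-7$.

M. Wolff [W, theorem 1.1] proved that for $g\ge4$ and $k\le 2g-3$, this sphere is a nowhere dense subset of $\partial_k$. He expected the same for all $g\geq 2$, but for $g=2,3$ his argument does not reach the class $2g-3$. (The result is quoted in the introduction of [BIPP] without the restriction on the genus.) He also constructed an oriented compactification which keeps the components apart. So does the real spectrum compactification of G. Brumfiel [Br], developed by M. Burger, A. Iozzi, A. Parreau and M. B. Pozzetti [BIPP], and V. Jaeck [J] has related the two.

Our first result covers every genus. It is stronger than Wolff's theorem also when $g\ge4$.

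**Theorem 1.1.** *For every $g\ge2$, the Thurston sphere $\partial_{2g-2}$ is a closed, nowhere dense subset of $\partial_0\cap\partial_1\cap\dots\cap\partial_{2g-3}$.*

**Corollary 1.2.** *The space $\overline{m_g^u(n)}$ is connected for all $g\ge2$ and $n\ge2$.*

One might expect the other boundaries to be nested as well, or to overlap substantially. The opposite is true.

**Theorem 1.3.** *Let $g\ge2$ and $k\le2g-3$. The points of $\partial_k$ which lie in no other $\partial_l$ form a dense open subset of $\partial_k$. In particular, for $0\le k,l\le 2g-2$, we have $\partial_l\subset\partial_k$ if and only if $l=k$ or $l=2g-2$.*

For a boundary tree $T$, put $E(T)=\{k\mid T\in\partial_k\}$. Call $T$ *faithful* if only the identity of $\Gamma$ acts trivially on it. The trees of the Thurston sphere are faithful, and lie in every $\partial_k$. For the other faithful trees, the possibilities are as follows.

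**Theorem 1.4.** *Let $g\ge2$. The sets $E(T)$, for faithful $T$ outside the Thurston sphere, are exactly the non-empty subsets of $\{0,\dots,2g-3\}$ whose elements all have the same parity.*

So when $k-l$ is odd, the faithful points of $\partial_k\cap\partial_l$ form exactly the Thurston sphere. The parity restriction fails for non-faithful trees (proposition 3.2), and we do not classify the sets $E(T)$ in that case.

Wolff pointed out that if $\partial_k$ has the expected dimension $6g-7$, his theorem rules out a cell structure. We confirm the dimension, and show that the same degeneracy occurs near every point.

**Theorem 1.5.** *Let $g\ge2$ and $k\le2g-3$. Every non-empty open subset of $\partial_k$ has covering dimension $6g-7$, and contains a closed $(6g-7)$-cell which is nowhere dense in $\partial_k$. Hence no such subset is a manifold or a polyhedron.*

The last three theorems rest on a rigidity property. Let $K$ be a field of characteristic zero with an ultrametric absolute value, and let $\rho$ be a representation in $PSL(2,K)$. Its *length function* is
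$$\ell_\rho(\gamma)=2\log\max(1,|\mathrm{tr}\,\rho(\gamma)|),$$
and its *trace field* is the field generated by the elements $\mathrm{tr}^2\rho(\gamma)$. We call $\rho$ *non-elementary* if two elements of positive length have no common eigenline. We call it *non-discrete* if some sequence of non-trivial elements of its image converges to the identity.

**Theorem 1.6.** *Let $\rho,\rho'$ be representations of any group over two such fields $K,K'$, with $\ell_\rho=\ell_{\rho'}$. If $\rho$ is non-elementary and non-discrete, then $\mathrm{tr}^2\rho(\gamma)\mapsto\mathrm{tr}^2\rho'(\gamma)$ extends to an isometric isomorphism of the trace fields.*

This may be compared with [W, §2.4], where a non-discrete real representation is recovered from the cyclic order of an orbit.

Section 2 describes the boundaries by means of real closed fields and proves theorem 1.6. Section 3 proves the other results, in the order stated.

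## 2. Preliminaries

### 2.1. The representation spaces and their boundaries

Fix standard generators $a_1,b_1,\dots,a_g,b_g$ of $\Gamma$. For a field $F$ of characteristic zero, let $R(F)$ be the set of tuples in $SL(2,F)^{2g}$ with $\prod[A_i,B_i]=\pm I$. We regard them as representations in $PSL(2,F)$, so squares of traces and traces of commutators are well defined. Put $R=R(\mathbb R)$, and let $R_k\subset R$ be the set where the Euler class is $\pm k$. On $R_k$ the product of commutators is $(-1)^kI$.

Put $y_\gamma(\rho)=1+\mathrm{tr}^2\rho(\gamma)$, and let $\mathcal O$ be the ring of polynomials in the $y_\gamma$ with rational coefficients. The $y_\gamma$ separate the points of $m_g^u$ [W, §2.1]. By Noetherianity, so does the map $y_S=(y_s)_{s\in S}$ for some finite $S\subset\Gamma$. We include in $S$ all products of distinct generators, and put
$$M=\prod_{s\in S}y_s.$$
Then each $y_\gamma$ is bounded by a multiple of a power of $M$, and $M$ is proper on $m_g^u$ (see [MS]).

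A boundary tree is either irreducible or a line. It is determined by its length function, and the topology is that of convergence of length functions ([CM], [P2], [W, §2.2]). For real $\rho$, the number $\log y_\gamma(\rho)$ is within $\log5$ of the translation length of $\rho(\gamma)$. We therefore identify $\partial_k$ with the compact subset of $\mathbb R^\Gamma$ formed by the limits
$$x=\lim_{n\to\infty}\left(\frac{\log y_\gamma(\rho_n)}{\log M(\rho_n)}\right)_{\gamma\in\Gamma},\qquad\rho_n\in R_k,\quad M(\rho_n)\to\infty .$$

We use three known facts.

**(A)** A minimal action of $\Gamma$ on an $\mathbb R$-tree, with non-zero length function, lies in $\partial_{2g-2}$ if and only if no non-degenerate arc is fixed by a non-abelian free group (R. Skora [Sk]). The mapping class group preserves each $\partial_k$, and all its orbits in $\partial_{2g-2}$ are dense [FLP, exposé 6].

**(B)** Faithful representations are dense in $R$ (J. DeBlois and R. Kent [DK]). In particular, if $u,u'\in\Gamma$ do not commute, the open set where $\mathrm{tr}\,\rho([u,u'])\ne2$ is dense.

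**(C)** At a Zariski dense representation, $R$ is smooth of dimension $6g-3$ [G1]. Over a real closed or algebraically closed field, two Zariski dense representations of a group with the same values $y_\gamma$ are conjugate under $PGL(2)$.

### 2.2. Real closed fields

The sets $R_k$ are semialgebraic, defined over $\mathbb Q$, and open and closed in $R$. So $R_k(\mathbb F)$ is defined for every real closed field $\mathbb F$. By *transfer* we mean the Tarski–Seidenberg principle [BCR]. For instance, the last assertion of (B) holds in $R(\mathbb F)$ by transfer.

A *valued real closed field* carries a non-trivial ultrametric absolute value such that $0\le a\le b$ implies $|a|\le|b|$. This absolute value is trivial on the real algebraic numbers and defines the order topology. Moreover,
$$|a-b|<|a|\quad\Longrightarrow\quad a\text{ and }b\text{ have the same sign.}\tag{1}$$

We need two examples. The first is the complete field $\mathbb K$ of Hahn series $\sum c_rt^r$, with real coefficients and real exponents, where $t$ is positive and $|t^r|=2^r$. The second is the relative algebraic closure $\mathbb P$ of $\mathbb Q(t)$ in $\mathbb K$. It has transcendence degree one, and its elements have real algebraic coefficients.

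Let $\mathbb F$ be a valued real closed field and $\rho\in R(\mathbb F)$. Then $\ell_\rho(\gamma)=\log|y_\gamma(\rho)|$ is the translation length on the Bruhat–Tits $\mathbb R$-tree of $\mathbb F$. When $\ell_\rho\neq0$, that is when $|M(\rho)|>1$, put
$$x_\rho=\ell_\rho/\log|M(\rho)|.$$
Each coordinate of $x_\rho$ is locally constant in $\rho$. If $x_\rho=x_{\rho'}$, we may replace the second absolute value by a power of itself so that $\ell_\rho=\ell_{\rho'}$. We do this without comment when applying theorem 1.6.

The next lemma is essentially contained in [MS], [Br] and [BIPP].

**Lemma 2.1.** *The set $\partial_k$ consists of the points $x_\rho$ with $\rho\in R_k(\mathbb F)$ and $|M(\rho)|>1$, where $\mathbb F$ ranges over the valued real closed fields. Those with $\mathbb F=\mathbb P$ are dense.*

*Proof.* Consider a box $q_\gamma<x(\gamma)<q'_\gamma$, with rational bounds and finitely many $\gamma$. Let $Z\subset R_k$ be the semialgebraic set defined by $M^{q_\gamma}<y_\gamma<M^{q'_\gamma}$.

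If $x_\rho$ lies in the box, then $\rho\in Z(\mathbb F)$ and $M(\rho)$ exceeds every integer. By transfer, $M$ is unbounded on $Z$. Shrinking the box gives $x_\rho\in\partial_k$.

If a point of $\partial_k$ lies in the box, then $M$ is unbounded on $Z$. By transfer, some $\rho\in Z(\mathbb P)$ has $M(\rho)>t$, and $x_\rho$ lies in the closed box. This proves density.

Finally, let $x\in\partial_k$ be the limit of a sequence $\rho_n$. The function of $r$ given by
$$\sup_{M(\rho)\le r}\ \inf_{A\in SL(2,\mathbb R)}\|A\rho A^{-1}\|$$
is finite, by properness of $M$. It is semialgebraic, hence polynomially bounded. So, after conjugation, the entries of the tuple $\rho_n$ are bounded by a fixed power of $M_n=M(\rho_n)$.

In an ultrapower of $\mathbb R$, consider the convex ring of elements bounded by a power of $(M_n)$. Its residue field $\mathbb F$ is real closed, and is valued by $\log|(a_n)|=\lim_\omega\log|a_n|/\log M_n$. The closed set $R_k$ is a finite union of sets given by non-strict inequalities [BCR, theorem 2.7.2]. Hence $(\rho_n)$ reduces to a point $\rho\in R_k(\mathbb F)$, and $x_\rho=x$. ∎

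### 2.3. Rigidity of non-discrete representations

*Proof of theorem 1.6.* In this proof $\Gamma$ is any group. We may assume that $K$ and $K'$ are algebraically closed. For a matrix $A$, let $\|A\|$ be the largest absolute value of an entry, and put $A^0=A-\frac12\mathrm{tr}(A)I$. Write $\ell$ for the common length function. Fix $h,v\in\Gamma$ of positive length whose images under $\rho$ have no common eigenline.

**Step 1.** *The numbers $\|\rho(u)^0\|$ and $\|\rho'(u)^0\|$ agree up to a multiplicative constant independent of $u\in\Gamma$. In particular $\ker\rho=\ker\rho'$.*

Choose a basis in which $\rho(h)=\mathrm{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$, and write $u_{ij}$ for the entries of a lift of $\rho(u)$. For $u,w\in\Gamma$ we have, up to sign,
$$\mathrm{tr}\,\rho(h^nuh^{-n}w)=\lambda^{2n}u_{12}w_{21}+u_{11}w_{11}+u_{22}w_{22}+\lambda^{-2n}u_{21}w_{12}.$$
Hence
$$|u_{12}w_{21}|=\lim_{n\to\infty}\exp\Big(\tfrac12\ell(h^nuh^{-n}w)-n\ell(h)\Big).$$
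The same formula holds for the entries $u'_{ij}$ of $\rho'(u)$ in an eigenbasis of $\rho'(h)$.

Taking $u=w=v$ gives $v'_{12}v'_{21}\ne0$, so $\rho'(h)$ and $\rho'(v)$ have no common eigenline. Taking one of the two arguments equal to $v$ shows that $|u'_{12}|$ and $|u'_{21}|$ are fixed positive multiples of $|u_{12}|$ and $|u_{21}|$.

Now exchange $h$ and $v$. We obtain four linear forms in $\rho(u)^0$, and four in $\rho'(u)^0$, with proportional absolute values. Each family spans the dual of $\mathfrak{sl}_2$, because a matrix with four distinct eigenlines is scalar. This proves step 1.

**Step 2.** *Linearization.*

Choose $u_n\in\Gamma$ with $\rho(u_n)\ne1$ and $\rho(u_n)\to1$. By step 1, also $\rho'(u_n)^0\to0$, with non-zero terms. For $A\in SL(2)$ we have $(\frac12\mathrm{tr}A)^2=1-\det A^0$. So suitable lifts have the form
$$\rho(u_n)=I+X_n+O(\|X_n\|^2),\qquad \rho'(u_n)=I+X'_n+O(\|X'_n\|^2),$$
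where $X_n$ and $X'_n$ are their traceless parts.

Extend $\mathrm{Ad}\circ\rho$ to a ring homomorphism $\rho_*\colon\mathbb Z[\Gamma]\to\mathrm{End}(\mathfrak{sl}_2(K))$, and define $\rho'_*$ likewise. For $\alpha\in\mathbb Z[\Gamma]$ put
$$\nu(\alpha)=\limsup_n\frac{\|\rho_*(\alpha)X_n\|}{\|X_n\|},\qquad\nu'(\alpha)=\limsup_n\frac{\|\rho'_*(\alpha)X'_n\|}{\|X'_n\|}.$$
Write $\alpha=\sum\varepsilon_i\gamma_i$ with $\varepsilon_i=\pm1$, and put $u^\alpha=\prod\gamma_iu^{\varepsilon_i}\gamma_i^{-1}$. Then
$$\rho(u_n^\alpha)^0=\rho_*(\alpha)X_n+O_\alpha(\|X_n\|^2),$$
and similarly for $\rho'$. Applying step 1 to $u_n$ and to $u_n^\alpha$, we get a constant $C$, independent of $\alpha$, such that
$$C^{-1}\nu(\alpha)\le\nu'(\alpha)\le C\nu(\alpha).\tag{2}$$

**Step 3.** *Recovering the traces.*

Let $\tau_\gamma=\mathrm{tr}^2\gamma-1$ be the trace in the adjoint representation. The Cayley–Hamilton identity gives, for $\rho$ and likewise for $\rho'$,
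$$\tau_\gamma(\rho)\,\rho_*(\gamma-1)=\rho_*(\gamma^2-\gamma^{-1}).\tag{3}$$

Let $f$ be a polynomial in the $\tau_\gamma$ with integer coefficients. For $\gamma$ in the common kernel, substitute $\tau_\gamma=3$. Then choose $\gamma_1,\dots,\gamma_r\notin\ker\rho$, with repetitions allowed and $r\geq1$, such that every monomial of $f$ divides $\tau_{\gamma_1}\cdots\tau_{\gamma_r}$.

Since $\rho$ is non-elementary, it is Zariski dense. By Burnside's theorem, $\rho_*(\Gamma_0)$ spans $\mathrm{End}(\mathfrak{sl}_2(K))$ for some finite $\Gamma_0\subset\Gamma$. So we can choose $\eta_1,\dots,\eta_{r-1}\in\Gamma_0$ successively such that
$$\beta_0=(\gamma_1-1)\eta_1(\gamma_2-1)\cdots\eta_{r-1}(\gamma_r-1)$$
has $\rho_*(\beta_0)\ne0$. The linear map $X\mapsto(\rho_*(\beta_0\eta)X)_{\eta\in\Gamma_0}$ is then injective. Hence $\beta=\beta_0\eta$ satisfies $\nu(\beta)>0$ for some $\eta\in\Gamma_0$.

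By (3), replacing the factor $\gamma_i-1$ of $\beta$ by $\gamma_i^2-\gamma_i^{-1}$ multiplies its image by $\tau_{\gamma_i}$, in both representations. Do this for each monomial of $f$ and add the results with the coefficients of $f$. We obtain one element $\alpha\in\mathbb Z[\Gamma]$ such that
$$\rho_*(\alpha)=f(\rho)\rho_*(\beta),\qquad\rho'_*(\alpha)=f(\rho')\rho'_*(\beta).$$
Thus $\nu(\alpha)=|f(\rho)|\nu(\beta)$ and $\nu'(\alpha)=|f(\rho')|\nu'(\beta)$. By (2),
$$C^{-2}|f(\rho)|\le|f(\rho')|\le C^2|f(\rho)|.$$
The constant does not depend on $f$. Applying this to the powers of $f$ gives $|f(\rho)|=|f(\rho')|$, which proves the theorem. ∎

## 3. Degenerations and intersections of the boundaries

### 3.1. The Thurston sphere lies in every boundary

Put $\Gamma_1=\langle a_1,b_1\rangle$, $\Gamma_2=\langle a_2,\dots,b_g\rangle$ and $c=[a_1,b_1]$, so that $\Gamma=\Gamma_1*_{\langle c\rangle}\Gamma_2$. Let $z$ be the positive generator of the centre of the universal cover of $PSL(2,\mathbb R)$, which acts on the line.

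Let $\Omega_k$ be the set of $\rho_2\colon\Gamma_2\to PSL(2,\mathbb R)$ such that $\rho_2(c)$ is hyperbolic and
$$\prod_{i\ge2}\big[\widetilde{\rho_2(a_i)},\widetilde{\rho_2(b_i)}\big]=z^k\widetilde C^{-1},$$
where $\widetilde C$ is the lift of $\rho_2(c)$ having fixed points. In other words, $\rho_2$ has relative Euler class $k$. The set $\Omega_k$ is open, and it is non-empty for $|k|\le2g-3$ [G2, theorem 3.3].

We shall use the matrices
$$A=\begin{pmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{pmatrix},\quad B=\begin{pmatrix}\mu&0\\0&\mu^{-1}\end{pmatrix},\qquad \mathrm{tr}[A,B]=2+\sin^2\!\phi\,(\mu-\mu^{-1})^2.\tag{4}$$

**Lemma 3.1.** *If $\rho\in R$ sends $a_1$ to an elliptic element and $\rho|_{\Gamma_2}\in\Omega_k$, then $\rho$ has Euler class $k$.*

*Proof.* By (4) and the Cartan decomposition, $\mathrm{tr}[\rho(a_1),Y]\ge2$ for all $Y\in SL(2,\mathbb R)$. So the translation number of the commutator of the lifts is an integer depending continuously on $Y$. It vanishes at $Y=I$, hence everywhere. The commutator of the lifts of $\rho(a_1)$ and $\rho(b_1)$ is therefore $\widetilde C$, and the full product is $z^k$. ∎

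For odd $n\ge3$, put
$$H_n=\langle a_1,b_1\mid a_1^n\rangle\cong\mathbb Z/n*\mathbb Z,\qquad Q_n=H_n*_{\langle c\rangle}\Gamma_2 .$$
The group $\Gamma$ acts on the Bass–Serre tree $T_n$ of this amalgam through its quotient $Q_n$.

**Proposition 3.2.** *The tree $T_n$ lies in $\partial_k$ for every $k\le2g-3$, but not in $\partial_{2g-2}$.*

*Proof.* The action is minimal and irreducible, and its kernel contains the normal closure of $a_1^n$. So $T_n\notin\partial_{2g-2}$, by (A).

Fix $k\le 2g-3$. Choose a faithful $\rho_2\in\Omega_k$ such that the trace of $\rho_2(c)$ is transcendental. This is possible because $\Gamma_2$ is free, so these conditions fail only on a countable union of proper analytic subsets of $PSL(2,\mathbb R)^{2g-2}$.

In (4), take $\phi=\pi/n$, and choose $\mu>1$ so that $\mathrm{tr}[A,B]=|\mathrm{tr}\,\rho_2(c)|$. Then $\mu$ is transcendental. We claim that $a_1\mapsto A$, $b_1\mapsto B$ embeds $H_n$ in $PSL(2,\mathbb R)$.

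Since $n$ is odd, all entries of $A^j$ are non-zero when $n\nmid j$. The trace of a cyclically reduced word $A^{j_1}B^{m_1}\cdots A^{j_r}B^{m_r}$ is a Laurent polynomial in $\mu$ with algebraic coefficients. Its coefficient of degree $\sum|m_i|$ is a product of such entries, so the trace is transcendental. As both free factors embed, the claim follows.

After conjugating each side, $[A,B]$ and $\rho_2(c)$ are the same diagonal element of $PSL(2,\mathbb R)$. We obtain a representation $\rho$ which factors through $Q_n$ and is faithful on $H_n$ and on $\Gamma_2$. By lemma 3.1, $\rho\in R_k$.

Suppose that $w$ belongs to $H_n$ or $\Gamma_2$ and that $\rho(w)$ is triangular. Then $\langle w,c\rangle$ is solvable and torsion-free. By Kurosh's theorem it is free, hence cyclic. Since $c$ is not a proper power in either factor, $w\in\langle c\rangle$.

We now twist along $c$. Let $\rho_t$ agree with $\rho$ on $\Gamma_1$, and with its conjugate by $\mathrm{diag}(t,t^{-1})$ on $\Gamma_2$. By continuity, $\rho_t\in R_k$ for all $t>0$. An element of $Q_n$ which is conjugate into a factor has constant trace, and has length zero in $T_n$. Any other element is conjugate to $\gamma=v_1w_1\cdots v_mw_m$, with $v_i\in H_n\smallsetminus\langle c\rangle$ and $w_i\in\Gamma_2\smallsetminus\langle c\rangle$. It has length $2m$ in $T_n$, and
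$$\pm\,\mathrm{tr}\,\rho_t(\gamma)=t^{2m}\prod_{i=1}^m\rho(v_i)_{21}\,\rho(w_i)_{12}+O(t^{2m-2}).$$
The product is non-zero, by the previous paragraph. So $\log y_\gamma(\rho_t)/(2\log t)\to2m$, and $\rho_t$ converges to $T_n$ as $t\to\infty$. ∎

*Proof of theorem 1.1.* Let $T_\infty\in\partial_{2g-2}$ be the Bass–Serre tree of $\Gamma_1*_{\langle c\rangle}\Gamma_2$. By normal forms in free products, a given element of $\Gamma_1\smallsetminus\langle c\rangle$ stays outside $\langle c\rangle$ in $H_n$ for $n$ large. So each $\gamma\in\Gamma$ has the same length in $T_n$ as in $T_\infty$ for $n$ large. That is, $T_n\to T_\infty$.

We conclude by minimality, as Wolff does. Put $Y=\bigcap_{k\le2g-3}\partial_k$. The closure of $Y\smallsetminus\partial_{2g-2}$ is contained in $Y$ and is invariant under the mapping class group. By proposition 3.2 it contains $T_\infty$. By (A) it contains the whole compact set $\partial_{2g-2}$. ∎

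*Proof of corollary 1.2.* For $n=2$, the closures of all the components contain the Thurston sphere.

For $n\ge3$, the space $m_g^u(n)$ has two components, distinguished by the second Stiefel–Whitney class. This is proved in [G2] for $n=3$ and in [ABC+] in general. They contain the images of $R_0$ and $R_1$ respectively, under an embedding $\mathbb H^2\subset\mathbb H^n$. This embedding preserves translation lengths, so both closures contain the Thurston sphere. ∎

### 3.2. Non-discrete representations are dense in the boundary

We say that an element of $PSL(2,\mathbb F)$ is *congruent to the identity* if it has a lift $A$ with $\|A-I\|<1$. The second part of the next lemma is the classical argument of Zassenhaus.

**Lemma 3.3.** *Let $\mathbb F$ be a valued real closed field and $\rho\in R(\mathbb F)$.*

1. *Suppose that $\rho$ is non-elementary and $x_\rho\notin\partial_{2g-2}$. Then, after conjugating $\rho$ by $GL(2,\mathbb F)$, there are non-commuting $u,u'\in\Gamma$ whose images are congruent to the identity.*
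2. *If $\rho(u)$ and $\rho(u')$ are congruent to the identity and $\mathrm{tr}\,\rho([u,u'])\ne2$, then $\rho$ is non-discrete.*

*Proof.* (1) Apply (A) to the minimal invariant subtree of the tree of $\mathbb F$. A non-abelian free group $H\subset\Gamma$ fixes a non-degenerate arc. Let $V$ be the valuation ring. The value group is divisible, so after shortening the arc and conjugating, its ends are the classes of the lattices $V\oplus\epsilon V$ and $\epsilon V\oplus V$, with $0<|\epsilon|<1$.

The matrices of $\rho(H)$ then have entries in $V$, and are diagonal modulo the maximal ideal. Any non-commuting $u,u'\in[H,H]$ will do.

(2) Let $\Lambda$ be generated by the lifts $A,A'$ close to $I$, and put $\delta=\max(\|A-I\|,\|A'-I\|)<1$. The $m$-th term of the lower central series of $\Lambda$ lies within $\delta^m$ of $I$. So if $\rho$ were discrete, $\Lambda$ would be nilpotent.

Since $-I\notin\Lambda$, its centre would then contain a non-scalar matrix. The group $\Lambda$ would permute the one or two eigenlines of that matrix over the algebraic closure. No element of $\Lambda$ exchanges two lines, since it would have trace zero. Hence $A$ and $A'$ would have a common eigenline, contradicting $\mathrm{tr}[A,A']\ne2$. ∎

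**Proposition 3.4.** *Let $k\le2g-3$, and let $U\subset\partial_k$ be open and non-empty. There is an open set $W\subset R_k(\mathbb K)$, meeting $R_k(\mathbb P)$, such that every $\rho\in W$ is non-elementary and non-discrete and satisfies $x_\rho\in U$.*

*Proof.* By theorem 1.1 we may assume that $U$ is disjoint from $\partial_{2g-2}$. By lemma 2.1, there is $\rho\in R_k(\mathbb P)$ with $x_\rho\in U$. Choose $h$ with $\ell_\rho(h)>0$, and a conjugate $v$ of $h$ which does not commute with $h$.

By (B) and transfer, a small perturbation of $\rho$ in $R_k(\mathbb P)$ achieves $\mathrm{tr}\,\rho([h,v])\ne2$. Then $\rho$ is non-elementary. Conjugate $\rho$ and choose $u,u'$ as in lemma 3.3(1). Perturb once more, so that $\mathrm{tr}\,\rho([u,u'])\ne2$.

The following conditions now hold at $\rho$: the length of $h$ is positive, $x_\rho\in U$, the two traces differ from $2$, and $\rho(u),\rho(u')$ are congruent to the identity. They define an open subset $W$ of $R_k(\mathbb K)$. By lemma 3.3(2), it has the required properties. ∎

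**Lemma 3.5.** *Every non-empty open subset of $R_k(\mathbb P)$ contains a smooth point $\rho_0$ at which some $p_1,\dots,p_{6g-7}\in\mathcal O$ vanish and have independent differentials.*

*Proof.* By (B) and (C), the Zariski dense representations form a dense smooth subset of $R$, on which the fibres of $y_S$ have dimension $3$. By the constant rank theorem, $y_S$ has rank $6g-6$ on a dense open subset. This statement transfers to $\mathbb P$.

So the given set contains a smooth point $\rho_0$ at which functions $z_0,\dots,z_{6g-7}$, chosen among the $y_s$, have independent differentials. By the semialgebraic implicit function theorem [BCR, §2.9], $z_0$ is an open map near $\rho_0$. Moving $\rho_0$ slightly, we may assume that $z_0(\rho_0)$ is transcendental.

Every $z_j(\rho_0)\in\mathbb P$ is then algebraic over $\mathbb Q(z_0(\rho_0))$. Clear denominators in its minimal polynomial to get $P_j\in\mathbb Q[X,Y]$, and put $p_j=P_j(z_0,z_j)$. Then $p_j(\rho_0)=0$, and $\partial P_j/\partial Y$ does not vanish at this point. Hence the $dp_j$ are independent. ∎

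### 3.3. A generic tree lies in only one boundary

By theorem 1.6, a non-discrete representation shares its absolute values of traces with every representation giving the same tree. The Euler class depends on signs instead. We perturb the representation until the relevant signs are forced by absolute values.

**Lemma 3.6.** *Let $W_0\subset R_k(\mathbb P)$ be a non-empty open set on which $|M|>1$, and let $f\in\mathcal O$. Either $f$ vanishes on $W_0$, or there are $\varepsilon=\pm1$ and $q\in\mathcal O$ such that*
$$|f-\varepsilon q^2|<|f|$$
*on a non-empty open subset of $W_0$.*

*Proof.* Suppose that $f$ does not vanish identically. Apply lemma 3.5 to the subset of $W_0$ where $f\ne0$, and let $\varepsilon$ be the sign of $f(\rho_0)$. Choose a neighbourhood $W_1\subset W_0$ of $\rho_0$ on which
$$|f/f(\rho_0)-1|<1,\qquad|M/M(\rho_0)-1|<1.$$
The function $p_1$ takes every sufficiently small value on $W_1$. So for a large integer $N$, there is $\rho\in W_1$ with
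$$p_1(\rho)=\sqrt{\varepsilon f(\rho_0)}\;M(\rho_0)^{-N}.$$
Put $q=p_1M^N$. Then
$$\varepsilon q(\rho)^2=f(\rho_0)\big(M(\rho)/M(\rho_0)\big)^{2N}.$$
The elements $a$ with $|a-1|<1$ form a multiplicative group, so $|\varepsilon q(\rho)^2/f(\rho)-1|<1$. This is an open condition. ∎

*Proof of theorem 1.3.* Each $\partial_l$ is closed, so the set in question is open. To prove density, let $U\subset\partial_k$ be open and non-empty.

The sets $y_S(R_l)$ are pairwise disjoint, and semialgebraic over $\mathbb Q$. So there are $f_1,\dots,f_m\in\mathcal O$ whose signs at a point of $R$, taken in $\{-1,0,1\}$, determine the set $R_l$ containing that point. By transfer, the same rule applies over every real closed field.

Take $W$ from proposition 3.4. Starting from $W\cap R_k(\mathbb P)$, apply lemma 3.6 successively to $f_1,\dots,f_m$. We obtain $\rho\in W$ such that, for each $i$,
$$f_i(\rho)=0\qquad\text{or}\qquad|f_i(\rho)-\varepsilon_iq_i(\rho)^2|<|f_i(\rho)|,$$
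with $\varepsilon_i=\pm1$ and $q_i\in\mathcal O$.

Suppose that $x_\rho\in\partial_l$. By lemma 2.1, $x_\rho=x_{\rho'}$ for some $\rho'\in R_l(\mathbb F)$. By theorem 1.6, the same equalities and inequalities hold at $\rho'$. By (1), $f_i(\rho')$ and $f_i(\rho)$ have the same sign for every $i$. Hence $l=k$, and the point $x_\rho\in U$ lies in no other boundary.

The statement about inclusions follows from this and theorem 1.1. ∎

### 3.4. Faithful trees

*Proof of theorem 1.4.* **The parity restriction.** Let $T\notin\partial_{2g-2}$ be faithful, and let $k,l\in E(T)$. Write $T=x_\rho=x_{\rho'}$, with $\rho\in R_k(\mathbb F)$ and $\rho'\in R_l(\mathbb F')$.

A faithful tree is not a line, so $T$ is irreducible. It is therefore, up to scale, the minimal subtree for $\rho$ [CM], and $\rho$ is faithful. Hence $\mathrm{tr}\,\rho([u,u'])\neq2$ whenever $u$ and $u'$ do not commute. It follows that $\rho$ is non-elementary and, by lemma 3.3, non-discrete. Step 1 of section 2.3 shows that $\rho'$ is non-elementary too.

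Theorem 1.6 identifies the two trace fields. Embed $\mathbb F$ and $\mathbb F'$ in one algebraically closed field, compatibly with this identification. By (C), $\rho$ and $\rho'$ become conjugate. Their products of commutators agree, so $(-1)^k=(-1)^l$.

**A tree with prescribed $E(T)$.** Let $J\subset\{0,\dots,2g-3\}$ be non-empty, with $(-1)^k=\varepsilon$ for all $k\in J$. Let $L_0\subset\mathbb R$ be the field of totally real algebraic numbers, and put $L=L_0((t^{-1}))\subset\mathbb K$. Automorphisms of $L_0$ act isometrically on $L$ through the coefficients.

Choose a number field $K_0\subset L_0$ of degree $\operatorname{card}J$. Label its embeddings $\sigma_k$, $k\in J$, and extend them to automorphisms of $L_0$. The group $SL(2,K_0)$ is dense in $SL(2,\mathbb R)^J$. So there is a Zariski dense $\rho_2\colon\Gamma_2\to SL(2,K_0)$ with $\sigma_k\rho_2\in\Omega_k$ for all $k\in J$. All conjugates of $\theta=\varepsilon\,\mathrm{tr}\,\rho_2(c)$ exceed $2$.

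Lemma 3.1, fact (C) and transfer give the following statement. (By Noetherianity, its hypothesis involves only finitely many $\gamma$.)

> $(*)$ Let $\mathbb F$ be real closed, $\rho'\in R(\mathbb F)$ and $k\in J$. If $\mathrm{tr}^2\rho'(a_1)<4$ and $y_\gamma(\rho')=\sigma_k(y_\gamma(\rho_2))$ for all $\gamma\in\Gamma_2$, then $\rho'\in R_k(\mathbb F)$.

In (4), take $\cos\phi=\frac12+t^{-1}$, and solve for $\sin\phi$ and $\mu$ so that $\mathrm{tr}[A,B]=\theta$. The radicands have totally positive constant terms, so $A,B\in SL(2,L_0[[t^{-1}]])$.

Conjugate the pair $(A,B)$ by $GL(2,L_0[[t^{-1}]])$, and $\rho_2$ by $GL(2,L_0)$, so that $[A,B]$ and $\varepsilon\rho_2(c)$ are the same diagonal matrix. Then conjugate $\rho_2$ by $\mathrm{diag}(t,t^{-1})$. Together these define $\rho\in R(L)$.

The constant term of $A$ is elliptic, so $|A_{21}|=1$. Hence $\ell_\rho(a_1w)>0$ for any $w\in\Gamma_2$ with $\rho(w)_{12}\ne0$. Since $\rho$ is Zariski dense, it is non-elementary.

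The matrices $A^3$ and $BA^3B^{-1}$ are non-scalar and congruent to $-I$. They have no common eigenline, because $\mu^4\ne1$. By lemma 3.3(2), $\rho$ is non-discrete.

For $k\in J$, the representation $\sigma_k\rho$ has the same length function as $\rho$, and lies in $R_k(\mathbb K)$ by $(*)$. Thus $J\subset E(x_\rho)$.

Conversely, suppose that $x_{\rho'}=x_\rho$ with $\rho'\in R(\mathbb F)$. Consider the isomorphism of trace fields given by theorem 1.6. On the subfield of $K_0$ generated by the $y_\gamma(\rho_2)$, it agrees with some $\sigma_k$. It also gives $|\mathrm{tr}^2\rho'(a_1)-1|<1$, so that $\mathrm{tr}^2\rho'(a_1)<4$. By $(*)$, $\rho'\in R_k(\mathbb F)$. Hence $E(x_\rho)=J$.

**Making the tree faithful.** The field $L$ is complete and $\rho$ is a smooth point. So convergent power series parametrize a neighbourhood of $\rho$ in $R(L)$ by a polydisc. The same series parametrize a neighbourhood of $\rho$ in $R(\mathbb K)$.

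No $\gamma\ne1$ is killed on an open subset of this polydisc. Otherwise it would be killed on that neighbourhood in $R(\mathbb K)$, contradicting (B) by transfer. By Baire's theorem, there are faithful $\rho''\in R(L)$ arbitrarily close to $\rho$.

When $\rho''$ is close enough, it is non-elementary and $\sigma_k\rho''\in R_k(\mathbb K)$ for all $k\in J$. Moreover, $x_{\rho''}$ avoids the closed sets $\partial_l$ with $l\notin J$. So $E(x_{\rho''})=J$.

Finally, an element of $PSL(2,\mathbb K)$ acting trivially on the minimal subtree fixes the four eigenlines of two elements of positive length. It is therefore trivial, and the tree $x_{\rho''}$ is faithful. ∎

### 3.5. Dimension and local degeneracy

*Proof of theorem 1.5.* Put $d=6g-7$.

**The upper bound.** We use the usual argument for logarithmic limit sets (see [BG]). By (B) and (C), the image of $R$ under any finite family of the $y_\gamma$ has dimension at most $d+1$. So any $d+2$ of these functions satisfy a non-trivial polynomial relation with real algebraic coefficients.

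At any $\rho\in R(\mathbb F)$, two distinct monomials of this relation have the same absolute value. Hence the corresponding $d+2$ coordinates of $\ell_\rho$ satisfy one of finitely many non-trivial linear equations.

Let $S'\supset S$ be a finite subset of $\Gamma$. By lemma 2.1, the projection of $\partial_k$ to $\mathbb R^{S'}$ lies in finitely many linear subspaces of dimension at most $d+1$. It also lies in the affine hyperplane $\sum_{s\in S}x(s)=1$, so it has dimension at most $d$. The compact space $\partial_k$ is the inverse limit of these projections. Therefore $\dim\partial_k\le d$ [E, §1.13].

**The cell.** Let $U\subset\partial_k$ be open and non-empty. Take $W$ from proposition 3.4, and take $\rho_0,p_1,\dots,p_d$ from lemma 3.5 applied to $W\cap R_k(\mathbb P)$.

The analytic implicit function theorem gives power series $\Phi(u_1,\dots,u_d)$ with coefficients in $\mathbb P$, convergent for small $u\in\mathbb K^d$, such that
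$$\Phi(0)=\rho_0,\qquad\Phi(u)\in R(\mathbb K),\qquad p_j(\Phi(u))=u_j .$$
Fix algebraically independent real numbers $\xi_1,\dots,\xi_d$. For $r\in[N,N+1]^d$, put
$$\rho_r=\Phi(\xi_1t^{-r_1},\dots,\xi_dt^{-r_d}).$$
For $N$ large, all the $\rho_r$ lie in $W$ and satisfy $|M(\rho_r)|=|M(\rho_0)|$.

Let $f\in\mathcal O$, and write $f\circ\Phi=\sum a_\alpha u^\alpha$. The leading coefficients of the series $a_\alpha\in\mathbb P$ are algebraic, and the $\xi_j$ are algebraically independent. So the largest terms cannot cancel, and
$$|f(\rho_r)|=\max_\alpha\,|a_\alpha|\,2^{-\alpha\cdot r}.\tag{5}$$
The terms on the right tend to zero uniformly in $r$. Hence $r\mapsto x_{\rho_r}$ is continuous.

By theorem 1.6, the point $x_{\rho_r}$ determines the numbers $|p_j(\rho_r)|=2^{-r_j}$. So this map is injective, and its image is a closed $d$-cell in $U$. In particular $\dim U=d$.

By (5), the elements $p_1(\rho_r),\dots,p_d(\rho_r)$ are algebraically independent. Since $d\ge5$, the trace field of $\rho_r$ does not embed in $\mathbb P$. By theorem 1.6, the cell contains no point $x_\rho$ with $\rho\in R_k(\mathbb P)$. These points are dense by lemma 2.1, so the cell is nowhere dense.

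A closed, nowhere dense subset of a $d$-manifold has dimension less than $d$ [E, §1.8]. So $U$ is not a manifold. Every non-empty polyhedron has a non-empty open subset which is a manifold, so $U$ is not a polyhedron either. ∎
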